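# A relativistic local model of fractons with positive energy and its renormalizable hidden sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a local, polynomial and Lorentz invariant action for scalar fracton matter coupled to a symmetric tensor gauge field. In the condensed phase it is exactly equivalent to the Abelian Higgs model in the unitary gauge. Its hidden perturbative sector is therefore local, with a unitary and renormalizable S-matrix. The full non-linear energy is non-negative, propagation is causal, and small perturbations of the vacuum exist for all times. We then determine which condensed phases can be free of ghosts and tachyons. For any local action with this field content, a non-degenerate phase of that kind has at most one particle of non-zero spin, and this particle is massive, with spin one or two. For a class containing both our action and Sobreiro's quartic model, we give necessary and sufficient conditions on the couplings. None of the six phases of the quartic model satisfies them, but one additional term repairs its spectrum. Finally, we prove without perturbation theory that ungauged covariant fracton matter with a neutral current does not exist in Wightman field theory, whether or not the symmetry is spontaneously broken.

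## 1 Introduction

Conservation of the dipole moment restricts the motion of isolated charges. The resulting excitations, called fractons, occur in lattice models, spin liquids and elasticity [1–3]. In the continuum they couple to a symmetric tensor gauge field through a covariant derivative that is quadratic in the charged field [4].

A relativistic version of the gauge sector was obtained by Blasi and Maggiore (BM) [5], see also [6, 7]. Sobreiro coupled it to a quartic scalar action [8]. A change of variables exposed a perturbative sector, with a fourth-order kinetic operator and vertices containing inverse powers of the field. Six phases were read off from the dispersion relation.

Stability has since become the main difficulty. Afxonidis, Caddeo, Hoyos and Musso showed that the BM Hamiltonian is unbounded below for generic couplings, and asked whether interactions can produce a stable vacuum [9]. Maggiore recently confirmed the instability and isolated a stable free sector by selecting a preferred frame [10]. On de Sitter space, Hinterbichler and Joyce used a fracton condensate to turn a partially massless graviton into a Fierz–Pauli field, within an effective theory [11]. We are not aware of a Poincaré invariant model of this gauge field and interacting scalar fractons whose non-linear energy is known to be bounded below.

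Here we give such a model. It has the fields and the gauge symmetry of [8] and obeys the same principles of covariance and polynomial locality. Its hidden sector has polynomial vertices, no ghosts and a renormalizable S-matrix. Its energy is non-negative at arbitrary amplitude, as long as the scalar field does not vanish.

The price is that the charges are condensed, and the particles of the stable phase are neutral and mobile. Two general results show how little room there is to avoid this. The first classifies the ghost-free condensed vacua. The second excludes covariant fracton matter with a global dipole symmetry and a neutral current, independently of any Lagrangian.

Several ingredients are known. The ghost-free quadratic actions of a single symmetric tensor go back to van Nieuwenhuizen [12]. The description of a free vector by a symmetric tensor, on which our construction rests, was developed in [13, 14]. Spectral representations of tensor currents were used in [15, 16] to constrain pairs of symmetries with a prescribed mixed anomaly. Our no-go result involves a single current and concerns the existence of charged fields.

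The model is defined in Sect. 2 and its hidden sector is obtained in Sect. 3. Section 4 treats the non-linear field equations. The dispersion relation of a general condensate is studied in Sect. 5, and ungauged matter in Sect. 6. Section 7 contains our conclusions.

## 2 A relativistic gauge theory of fractons

We work in four dimensions with $\eta_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$. The fields are a symmetric tensor $h_{\mu\nu}$ and a complex scalar $\phi$, with gauge transformations

$$\delta h_{\mu\nu}=\frac1g\,\partial_\mu\partial_\nu\zeta,\qquad \delta\phi=i\zeta\phi. \tag{2.1}$$

For symmetric tensors $X$ and $Y$ we write

$$\hat X_{\mu\nu}=X_{\mu\nu}-\eta_{\mu\nu}X^\alpha{}_\alpha,\qquad \langle X,Y\rangle=X^{\mu\nu}\hat Y_{\mu\nu},\qquad H_\mu[X]=\partial^\nu\hat X_{\mu\nu}. \tag{2.2}$$

The bracket is symmetric and non-degenerate, and $H_\mu[\partial\partial\zeta]=0$.

The field strength is $F_{\mu\nu\alpha}=\partial_\mu h_{\nu\alpha}+\partial_\nu h_{\mu\alpha}-2\partial_\alpha h_{\mu\nu}$, with trace $F^\nu{}_{\nu\mu}=2H_\mu[h]$. In the conventions of [8], the BM Lagrangian is

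$$\mathcal L_{BM}=a\,H_\mu[h]H^\mu[h]+\frac{b-a}{6}F_{\mu\nu\alpha}F^{\mu\nu\alpha}. \tag{2.3}$$

The covariant derivative [4, 8] is

$$D_{\mu\nu}\phi^2=\phi\,\partial_\mu\partial_\nu\phi-\partial_\mu\phi\,\partial_\nu\phi-igh_{\mu\nu}\phi^2, \tag{2.4}$$

and $D\phi^2$ denotes its trace. From it we form three gauge invariant polynomials,

$$\Phi=\phi^*\phi,\qquad \Sigma_{\mu\nu}=-\frac1g\,\mathrm{Im}\left[(\phi^*)^2D_{\mu\nu}\phi^2\right],\qquad W_\mu=\Phi^3H_\mu[h]+4\hat\Sigma_{\mu\nu}\partial^\nu\Phi. \tag{2.5}$$

Our model is

$$\boxed{\;\mathcal L=-\frac12W_\mu W^\mu+\frac{g^2}{4}\Phi^4\langle\Sigma,\Sigma\rangle+\frac{v^2}{2}\partial_\mu\Phi\,\partial^\mu\Phi-\frac{\lambda v^4}{4}\left(\Phi^2-1\right)^2\;} \tag{2.6}$$

with $g,v,\lambda>0$. It is polynomial in $h$, $\phi$, $\phi^*$ and their derivatives, and quadratic in $h$. The canonical dimensions are:

| Field or parameter | $\phi$ | $h$ | $\Sigma$ | $W$ | $g$ | $v$ | $\lambda$ |
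|---|---|---|---|---|---|---|---|
| Dimension | 0 | 1 | 1 | 2 | 1 | 1 | 0 |

The configuration $\phi=1$, $h_{\mu\nu}=0$ is a Poincaré invariant vacuum. Around it, the first term of (2.6) reduces to (2.3) with $a=b=-1/2$. Thus the BM term is induced by the condensate, whereas in [8] it has constant coefficients. By the *condensed phase* we mean the configurations in which $\phi$ has no zeros.

## 3 The hidden local regime

We now show that (2.6) conceals an ordinary renormalizable theory. In the condensed phase, write

$$\phi=\rho\,e^{i\theta},\qquad k_{\mu\nu}=h_{\mu\nu}-\frac1g\partial_\mu\partial_\nu\theta. \tag{3.1}$$

Both $\Phi=\rho^2$ and $k_{\mu\nu}$ are gauge invariant. Equation (2.4) gives

$$(\phi^*)^2D_{\mu\nu}\phi^2=\rho^4\left(\partial_\mu\partial_\nu\ln\rho-igk_{\mu\nu}\right), \tag{3.2}$$

so that $\Sigma_{\mu\nu}=\Phi^2k_{\mu\nu}$. Next define

$$K_{\mu\nu}=\Phi^4k_{\mu\nu}. \tag{3.3}$$

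Since $H[k]=H[h]$, the Leibniz rule yields

$$H_\mu[K]=\Phi^4H_\mu[h]+4\Phi^3\hat k_{\mu\nu}\partial^\nu\Phi=\Phi W_\mu. \tag{3.4}$$

This identity is the reason for the coefficients in (2.5). The Lagrangian becomes

$$\mathcal L=-\frac{H_\mu[K]H^\mu[K]}{2\Phi^2}+\frac{g^2}{4}\langle K,K\rangle+\mathcal L_\Phi, \tag{3.5}$$

where $\mathcal L_\Phi$ stands for the last two terms of (2.6).

Let $B_\mu$ be an arbitrary vector field, and set

$$S_{\mu\nu}=\tfrac12(\partial_\mu B_\nu+\partial_\nu B_\mu),\qquad f_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu.$$

Direct expansion gives the two identities behind the free duality of [13, 14],

$$B^\mu H_\mu[K]=-\langle S,K\rangle+\partial_\mu\big(B_\nu\hat K^{\mu\nu}\big), \tag{3.6}$$

$$\langle S,S\rangle=\tfrac14f_{\mu\nu}f^{\mu\nu}+\partial_\mu\big(B^\nu\partial_\nu B^\mu-B^\mu\partial_\nu B^\nu\big). \tag{3.7}$$

By (3.4),

$$\mathcal L+\tfrac12(W+g\Phi B)^2=gB^\mu H_\mu[K]+\frac{g^2}{2}\Phi^2B^2+\frac{g^2}{4}\langle K,K\rangle+\mathcal L_\Phi.$$

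We apply (3.6), complete the square in $K$, and use (3.7). Up to a total derivative,

$$\mathcal L+\tfrac12(W+g\Phi B)^2=\mathcal L_H+\tfrac14\langle gK-2S,\;gK-2S\rangle, \tag{3.8}$$

where

$$\mathcal L_H=-\frac14f_{\mu\nu}f^{\mu\nu}+\frac{g^2}{2}\Phi^2B_\mu B^\mu+\frac{v^2}{2}\partial_\mu\Phi\,\partial^\mu\Phi-\frac{\lambda v^4}{4}\left(\Phi^2-1\right)^2. \tag{3.9}$$

On the left of (3.8), $B$ is an algebraic auxiliary field, and eliminating it returns $\mathcal L$. On the right, $K$ is an algebraic auxiliary field, and eliminating it leaves $\mathcal L_H$. No differential operator has been inverted.

Expression (3.9) is the Abelian Higgs model in the unitary gauge, with radial field $v\Phi$ and electric coupling $g/v$. The functional measures differ only by an ultralocal factor, which equals one in dimensional regularization (Appendix A). The perturbative S-matrix of the Abelian Higgs model is unitary, and is made finite at every order by renormalizing its three parameters [17, 18]. We have obtained the following.

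**Result 1.** *In the condensed phase, (2.6) is equivalent to (3.9) through local changes of variables and algebraic auxiliary fields. Its particles are a vector of squared mass $g^2$ and a scalar of squared mass $2\lambda v^2$. In dimensional regularization its perturbative S-matrix is that of the Abelian Higgs model, and is therefore unitary and renormalizable.*

As usual in the unitary gauge, renormalizability refers to the S-matrix and not to off-shell Green functions.

## 4 Field equations

The map $(h,\phi)\mapsto(K,\Phi,\theta)$ is local and has a local inverse, so we may vary (3.5). From now on $B_\mu$ denotes the gauge invariant composite field $-W_\mu/(g\Phi)$. Varying $K$ and using (3.6), we find

$$gK_{\mu\nu}=\partial_\mu B_\nu+\partial_\nu B_\mu. \tag{4.1}$$

Applying $H_\mu$ to this equation, and using $H_\mu[K]=-g\Phi^2B_\mu$, gives

$$\partial^\nu f_{\nu\mu}+g^2\Phi^2B_\mu=0. \tag{4.2}$$

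Varying $\Phi$ gives

$$\Box\Phi=N(\Phi,B)\equiv\frac{g^2}{v^2}\Phi B_\mu B^\mu-\lambda v^2\Phi\left(\Phi^2-1\right). \tag{4.3}$$

Conversely, take a solution of (4.2) and (4.3) with $\Phi>0$, choose any $\theta$, and set

$$\phi=\Phi^{1/2}e^{i\theta},\qquad h_{\mu\nu}=\frac{\partial_\mu B_\nu+\partial_\nu B_\mu}{g\Phi^4}+\frac1g\partial_\mu\partial_\nu\theta. \tag{4.4}$$

Then (4.2) says that $B=-W/(g\Phi)$, so all the original equations hold. Gauge classes of condensed solutions are thus in one-to-one correspondence with solutions of (4.2) and (4.3) with $\Phi>0$.

### 4.1 Energy

Both squares in (3.8) vanish to second order on solutions, so they do not contribute to Noether currents. Total derivatives and invertible local changes of variables alter the energy only by surface terms. Consider a solution that is gauge equivalent to the vacuum outside a bounded region of space. Its Noether energy is then that of (3.9),

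$$E=\int d^3x\left[\frac12f_{0i}f_{0i}+\frac14f_{ij}f_{ij}+\frac{g^2\Phi^2}{2}\left(B_0^2+B_iB_i\right)+\frac{v^2}{2}\left(\dot\Phi^2+|\nabla\Phi|^2\right)+\frac{\lambda v^4}{4}\left(\Phi^2-1\right)^2\right]. \tag{4.5}$$

Every term is non-negative. Moreover, $E=0$ requires $B=0$ and $\Phi=1$, which by (4.4) is the vacuum up to a gauge transformation.

### 4.2 Causality and stability of the condensate

The free initial data are $(B_i,f_{0i})$ and $(\Phi,\dot\Phi)$. The time component of (4.2) fixes $B_0=-\partial_if_{0i}/(g^2\Phi^2)$. The divergence of (4.2) is

$$\mathcal C\equiv\partial_\mu B^\mu+2B^\mu\partial_\mu\ln\Phi=0, \tag{4.6}$$

and fixes $\dot B_0$. Treating $\Psi_\mu=\partial_\mu\Phi$ as a further unknown, consider the system

$$\begin{aligned}
\Box B_\mu&=-g^2\Phi^2B_\mu-2\partial_\mu\left(B^\nu\Psi_\nu/\Phi\right),\\
\Box\Phi&=N,\\
\Box\Psi_\mu&=\frac{\partial N}{\partial\Phi}\Psi_\mu+\frac{\partial N}{\partial B_\nu}\partial_\mu B_\nu.
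\end{aligned} \tag{4.7}$$

The right-hand sides contain at most first derivatives of the unknowns. This is a semilinear wave system, so it is locally well posed while $\Phi>0$, and its characteristics are the Minkowski light cones.

It remains to check that the constraints are preserved. The difference $\Psi_\mu-\partial_\mu\Phi$ is annihilated by $\Box-\partial N/\partial\Phi$ and has zero data, so it vanishes. The first line of (4.7) then reads

$$\partial^\nu f_{\nu\mu}+g^2\Phi^2B_\mu+\partial_\mu\mathcal C=0.$$

Its divergence is $(\Box+g^2\Phi^2)\,\mathcal C=0$. Initially $\mathcal C=0$ by the choice of $\dot B_0$, and $\dot{\mathcal C}=0$ by the choice of $B_0$. Hence $\mathcal C$ vanishes at all times and (4.2) holds.

Near the vacuum, (4.7) is a Klein–Gordon system for $U=(B,\Phi-1,\Psi)$. Its masses are positive, and its non-linearity is smooth and vanishes to second order. For such equations in three space dimensions, smooth compactly supported data of sufficiently small size $\epsilon$ give a global solution with

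$$|U|\le C\epsilon\,(1+|t|)^{-3/2}. \tag{4.8}$$

This is Klainerman's theorem [19]. Its hyperboloidal proof [20] does not need equal masses, as we briefly recall.

Let $\mathcal E(\tau)$ be the sum of the Klein–Gordon energies of $Z^IU$ on the surface $t^2-|\vec x|^2=\tau^2$, where $Z^I$ runs over products of at most eight Poincaré generators. Then $\mathcal E^{1/2}$ controls the $L^2$ norms of $Z^IU$ and $(\tau/t)\partial Z^IU$. By the Sobolev inequality on hyperboloids, it also controls $t^{3/2}|Z^IU|$ for $|I|\le6$. Since $(t/\tau)\,t^{-3/2}\le\tau^{-3/2}$, the energy inequality gives, while $\mathcal E$ is small,

$$\frac{d}{d\tau}\mathcal E^{1/2}\le C\tau^{-3/2}\mathcal E.$$

The coefficient is integrable, so $\mathcal E$ stays small and (4.8) follows. In particular, $\Phi$ never reaches zero.

**Result 2.** *The condensed phase of (2.6) has four degrees of freedom, a well-posed causal initial value problem and non-negative energy, with no restriction on the amplitude. The vacuum is the only solution of zero energy, up to gauge. Its small, smooth, compactly supported perturbations stay in the condensed phase forever and decay as in (4.8).*

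## 5 The dispersion relation of a general condensate

Consider now any local, Poincaré and gauge invariant action for $(h,\phi)$ with finitely many derivatives. Assume that it is smooth near a solution $\phi=\rho_0>0$, $h_{\mu\nu}=k_0\eta_{\mu\nu}$, with $\rho_0$ and $k_0$ constant. We fix $\theta=0$, write $\rho=\rho_0e^\sigma$, and let $k_{\mu\nu}$ denote the tensor fluctuation, with trace $k$.

The quadratic action is given by a real symmetric $11\times11$ matrix $M(p)$, polynomial in $p$. Its determinant depends only on $s=p^2$. We call the vacuum *non-degenerate* if $\det M\not\equiv0$. We call it *healthy* if, in addition, $M^{-1}$ has only simple poles, at real $s\ge0$, with positive semidefinite residues on the corresponding mass shells. Signs are such that an ordinary scalar has $M=s-m^2$.

In a healthy vacuum, each diagonal element of $M^{-1}$ at $\vec p=0$, in any fixed real basis, is a polynomial plus $\sum_jr_j/(s-m_j^2)$ with $r_j\ge0$. This gives a rule that we use repeatedly:

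> **(R)** If such an element is not identically zero and tends to zero at large $s$, it behaves as $r/s$ with $r>0$.

### 5.1 Modes of non-zero spin

By Lorentz invariance, the quadratic Lagrangian is

$$A_1(s)\,k_{\mu\nu}k^{\mu\nu}+A_2(s)\,(p^\nu k_{\mu\nu})^2+\left(\text{a quadratic form in }k,\ p^\mu p^\nu k_{\mu\nu},\ \sigma\right), \tag{5.1}$$

with polynomial coefficients. At $\vec p=0$, put $k_{00}=w$ and $k_{ij}=t_{ij}-u\delta_{ij}$, with $t_{ii}=0$. Then (5.1) becomes

$$f_2(s)\,t_{ij}t_{ij}-2f_1(s)\,k_{0i}k_{0i}+(u,w,\sigma)M_0(s)(u,w,\sigma)^T, \tag{5.2}$$

where $f_2=A_1$ and $f_1=A_1+sA_2/2$. In particular $f_1(0)=f_2(0)\equiv\alpha$.

Suppose the vacuum is healthy. Rule (R) forces $f_1$ and $f_2$ to have degree at most one. We can therefore define constants $a$ and $b$ by

$$f_2=\alpha+(b-a)s,\qquad f_1=\alpha+\frac b2\,s. \tag{5.3}$$

If $f_2$ is not constant, its pole requires $b-a>0$ and $\alpha\le0$. If $f_1$ is not constant, its pole requires $b<0$ and $\alpha\ge0$.

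The value $\alpha=0$ is impossible. In that case non-degeneracy would make both polynomials non-constant, with slopes of opposite sign. Take $p$ in the $(x^0,x^3)$ plane. The components $k_{A1}$, with $A=0,3$, decouple in (5.1), and their propagator is

$$-\frac12\left[\frac{\eta_{AB}}{f_2}+\frac{p_Ap_B}{s}\left(\frac1{f_1}-\frac1{f_2}\right)\right]. \tag{5.4}$$

This would have a double pole at $s=0$.

Hence $\alpha\ne0$, and at most one of $f_1$ and $f_2$ is non-constant. Three possibilities remain:

- *Vector phase:* $a=b<0$ and $\alpha>0$. There is one spin-1 particle, of squared mass $-2\alpha/b$.
- *Tensor phase:* $b=0$, $a<0$ and $\alpha<0$. There is one spin-2 particle, of squared mass $\alpha/a$.
- *Spinless phase:* $a=b=0$. No particle of non-zero spin propagates.

### 5.2 Scalar modes

We now restrict to Lagrangians that are arbitrary functions of $\phi$, $\phi^*$, their first two derivatives, $h_{\mu\nu}$ and $F_{\mu\nu\alpha}$. This class contains (2.6) and the model of [8]. Terms quadratic in $F$ give (2.3) and a parity-odd total derivative. Since $F$ has three indices, it can mix only with $\partial_\mu\sigma$. Up to total derivatives, therefore,

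$$\mathcal L^{(2)}=\mathcal L_{BM}+\alpha k_{\mu\nu}k^{\mu\nu}+\beta k^2+2\sigma\left(\gamma_0k+\gamma_1\Box k+\gamma_2\partial^\mu\partial^\nu k_{\mu\nu}\right)+\sigma\,C(-\Box)\,\sigma, \tag{5.5}$$

where $C$ is a polynomial of degree at most two.

At $\vec p=0$, the BM term equals $s\left[(b-a)t_{ij}t_{ij}-b\,k_{0i}k_{0i}+3(2a+b)u^2\right]$. Its couplings are thus the constants of (5.3). Define

$$A=2a+b,\qquad\gamma=\gamma_0-\gamma_1s,\qquad\Gamma=\gamma_0-(\gamma_1+\gamma_2)s.$$

The scalar block is the quadratic form

$$3As\,u^2+\alpha(3u^2+w^2)+\beta(3u+w)^2+2\sigma(3\gamma u+\Gamma w)+C\sigma^2. \tag{5.6}$$

In both the vector and the tensor phase $A<0$, so $u$ has a kinetic term of the wrong sign. There are two ways to remove it.

**Case $\alpha+\beta\ne0$.** The coefficient of $w^2$ is a non-zero constant, and we eliminate $w$. The remaining $u\sigma$ entry has degree at most one in $s$. A shift of $u$ by a constant multiple of $\sigma$ turns it into a constant $\ell$. We are left with

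$$\begin{pmatrix}3As+n&\ell\\ \ell&q(s)\end{pmatrix},$$

where $n$ is constant and $q$ is a polynomial. If $q\not\equiv0$, the first diagonal element of the inverse is $1/(3As+n-\ell^2/q)$. It behaves as $1/(3As)$, contradicting (R). Hence $q\equiv0$, and $\det M_0=-(\alpha+\beta)\ell^2$ is constant.

**Case $\alpha+\beta=0$.** Now

$$M_0=\begin{pmatrix}3As-6\alpha&-3\alpha&3\gamma\\-3\alpha&0&\Gamma\\3\gamma&\Gamma&C\end{pmatrix}.$$

One finds $\det M_0=-9\alpha^2\Pi$ and $(M_0^{-1})_{\sigma\sigma}=1/\Pi$, where

$$\Pi(s)=C+\frac{(As-2\alpha)\Gamma^2}{3\alpha^2}+\frac{2\gamma\Gamma}{\alpha}. \tag{5.7}$$

The equation $\Pi(p^2)=0$ is the scalar dispersion relation, including all mixing with the gauge field. By (R), either $\Pi$ is constant or $\Pi=Z(s-m^2)$ with $Z>0$ and $m^2\ge0$.

These conditions are also sufficient. We have $\det M\propto f_2^5f_1^3\det M_0$, so there are no other poles. The pole of non-zero spin is simple and positive by (5.2) and covariance. At a simple zero of $\det M_0$ with $m^2>0$, the inverse has a simple pole with a real symmetric residue of rank one. This residue is positive semidefinite because its $\sigma\sigma$ entry is $1/Z$. If $m^2=0$, the same argument applies to the full matrix $M$ on the light cone, since $f_1(0)f_2(0)\neq0$.

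**Result 3.** *At any derivative order, a healthy condensed vacuum lies in the vector, tensor or spinless phase. For the class (5.5), a vacuum in the vector or tensor phase is healthy if and only if one of the following holds:*

1. *$\det M_0$ is a non-zero constant. There is then no scalar particle.*
2. *$\alpha+\beta=0$ and $\Pi=Z(s-m^2)$, with $Z>0$ and $m^2\ge0$. There is then exactly one scalar particle.*

This answers the question of [9] for non-degenerate Lorentz invariant scalar condensates. They are never healthy when the effective BM couplings are generic, $b(b-a)\neq0$, and they can be healthy on the two exceptional lines. Our model has $a=b=-1/2$, $\alpha=-\beta=g^2/4$ and $\Pi=2v^2(s-2\lambda v^2)$, in agreement with Result 1.

### 5.3 The quartic model

By (3.2), the matter Lagrangian of [8] is

$$\rho^4\left[e_1\Box\sigma+e_2g\,k+\kappa\,\partial_\mu\partial_\nu\sigma\,\partial^\mu\partial^\nu\sigma+\kappa g^2k_{\mu\nu}k^{\mu\nu}\right]+m_0^2\rho^2-\frac{\lambda_0}{2}\rho^4, \tag{5.8}$$

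where $k_{\mu\nu}$ still includes its background value and $\kappa\ne0$. The vacuum has $k_0=-e_2/(2\kappa g)$. After completing the square in $k_{\mu\nu}$, the field $\sigma$ decouples at quadratic order, with $C=\kappa\rho_0^4s^2+\dots$. Its propagator $1/C$ violates (R). Thus no condensed vacuum of (5.8) is healthy. This covers all six phases of [8], including those without tachyons.

A single quartic term repairs the spectrum. Set $e_2=0$ and add $-\kappa\,(D\phi^2)^*D\phi^2$. The terms proportional to $\kappa$ become

$$\kappa\rho^4\left[\langle\partial\partial\sigma,\partial\partial\sigma\rangle+g^2\langle k,k\rangle\right].$$

The first bracket is a total derivative at quadratic order. Around $\rho_0^2=m_0^2/\lambda_0$ and $k_0=0$, we obtain

$$\alpha=-\beta=\kappa g^2\rho_0^4,\qquad \Pi=\rho_0^4\left(-4e_1s-2\lambda_0\right). \tag{5.9}$$

Take $e_1<0$ and $m_0^2,\lambda_0>0$. Then $a=b<0$ with $\kappa>0$ gives a healthy vector phase, while $b=0$, $a<0$ with $\kappa<0$ gives a healthy tensor phase. The latter is the flat-space counterpart of the mechanism of [11]. We make no claim about the non-linear energy of these quartic actions.

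## 6 Fracton matter without the gauge field

Finally, we ask whether the matter sector can be a consistent quantum theory by itself. For a gauge invariant matter action $I$, the current $J^{\mu\nu}=g^{-1}\delta I/\delta h_{\mu\nu}$ is gauge invariant, hence neutral. On the matter equations it obeys

$$\partial_\mu\partial_\nu J^{\mu\nu}=0. \tag{6.1}$$

At $h=0$, the transformations (2.1) with affine $\zeta$ survive as global symmetries. Their conserved currents are

$$J^\nu_\zeta=\zeta j^\nu-\partial_\mu\zeta\,J^{\mu\nu},\qquad j^\nu=\partial_\mu J^{\mu\nu}.$$

We now drop the action and assume only the Wightman axioms [21]: tempered local covariant fields, a positive Hilbert space, the spectrum condition and a unique vacuum $\Omega$. Let $J^{\mu\nu}$ be a Hermitian symmetric field obeying (6.1), with trace $\Theta$. We subtract its vacuum expectation value, which does not affect commutators.

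Following [22], we regularize the charges as

$$Q_R[\zeta]=\frac1R\int d^4x\;\psi_0(t/R)\,\psi_1(\vec x/R)\,J^0_\zeta(x). \tag{6.2}$$

Both cutoffs are real, smooth and compactly supported. The function $\psi_0$ has unit integral and support in $[-1,1]$, and $\psi_1=1$ on the ball of radius two. Our hypotheses are that, for each compactly supported test function $f$ and all large $R$,

$$\big[Q_R[1],\Theta(f)\big]=0,\qquad \big[Q_R[\zeta],\phi(f)\big]=\phi(\zeta f). \tag{6.3}$$

The first expresses neutrality, and the second is the transformation law (2.1). We do not assume that the vacuum is invariant.

The Källén–Lehmann representation reads

$$\big(\Omega,J^{\mu\nu}(x)J^{\alpha\beta}(0)\Omega\big)=\int d\varrho(m^2)\int\frac{d^3p}{2\omega}\,e^{-ipx}\,w^{\mu\nu,\alpha\beta}(p),\qquad p^0=\omega=\sqrt{\vec p^{\,2}+m^2}. \tag{6.4}$$

Here $w$ is covariant and positive semidefinite on each mass shell. It defines a seminorm $\|X\|_p^2=\bar X_{\mu\nu}w^{\mu\nu,\alpha\beta}X_{\alpha\beta}$ on symmetric tensors. We first bound this seminorm.

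*Traceless part.* For a null vector $n$, the ratio $\|n\otimes n\|_p^2/(n\cdot p)^4$ is Lorentz invariant and independent of the scale of $n$. On each shell, including $m=0$, the pairs formed by $p$ and a null ray with $n\cdot p\ne0$ make up a single Lorentz orbit. Therefore

$$\|n\otimes n\|_p^2=c(m)\,(n\cdot p)^4. \tag{6.5}$$

The two-point function of $n_\mu n_\nu J^{\mu\nu}$ is tempered. Integrating it over a compact set of spatial momenta away from the direction of $\vec n$ shows that $d\nu=c\,d\varrho$ is finite near $m=0$ and polynomially bounded. The tensors $n\otimes n$ span the traceless symmetric tensors. By the triangle inequality, every traceless $X$ satisfies

$$\|X\|_p^2\le C_0\,c(m)\,\omega^4|X|^2, \tag{6.6}$$

where $|X|$ is the Euclidean norm of the components and $C_0$ is a numerical constant.

*Trace, for $m>0$.* In the rest frame let $e=(1,\vec0)$. Equation (6.1) gives $\|e\otimes e\|_p=0$. The average of $n\otimes n$ over $n=(1,\vec n)$ with $|\vec n|=1$ is $(4e\otimes e-\eta)/3$. Hence

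$$\|\eta\|_p^2\le9c(m)\,m^4\le9c(m)\,\omega^4.$$

*Trace, for $m=0$.* Covariance implies $w^{\mu\nu,\alpha}{}_\alpha=y_m\eta^{\mu\nu}+z_mp^\mu p^\nu$. Its contraction with $p_\mu$ is $(y_m+m^2z_m)p^\nu$, which vanishes for $m>0$ by (6.1). Only massless states therefore contribute to the correlator of $j^\nu$ with $\Theta$. Integrating the resulting massless commutator function gives

$$\big(\Omega,[Q_R[1],\Theta(f)]\,\Omega\big)=-i(2\pi)^3\,y_0\,\varrho(\{0\})\int d^4x\,f. \tag{6.7}$$

Neutrality forces $y_0\,\varrho(\{0\})=0$. Since $\|\eta\|_p^2=4y_0$ on the light cone, the trace has no massless contribution. After enlarging $C_0$, the bound (6.6) holds for all symmetric $X$ and $\varrho$-almost every $m$.

We can now estimate the dipole charge $D_R=Q_R[x^\alpha]$. After an integration by parts, it is $J^{\mu\nu}$ smeared with $R^{-1}X_{\mu\nu}(x/R)$, for a fixed test tensor $X$. The Fourier transform of this smearing is $R^3\tilde X(Rp)$. Let $\mathsf P_\varepsilon$ project on energies at least $\varepsilon$. Using (6.6) and setting $q=Rp$, all explicit powers of $R$ cancel:

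$$\|\mathsf P_\varepsilon D_R\Omega\|^2\le C_0\int d\nu(m^2)\int_{q^0\ge\varepsilon R}d^3q\,(q^0)^3|\tilde X(q)|^2,\qquad q^0=\sqrt{\vec q^{\,2}+m^2R^2}. \tag{6.8}$$

Since $\tilde X$ decreases rapidly, the inner integral is at most $C_N(1+\varepsilon R)^{-1}(1+mR)^{-N}$ for every $N$. Taking $\varepsilon=0$ shows that $\|D_R\Omega\|$ is bounded for $R\ge1$. Taking $\varepsilon>0$ shows that $\mathsf P_\varepsilon D_R\Omega\to0$.

Moreover, $D_R\Omega$ is orthogonal to $\Omega$. For any vector $\xi$ orthogonal to $\Omega$,

$$|(\xi,D_R\Omega)|\le\|(1-\mathsf P_\varepsilon)\xi\|\,\|D_R\Omega\|+\|\xi\|\,\|\mathsf P_\varepsilon D_R\Omega\|.$$

Let $R\to\infty$ and then $\varepsilon\to0$. By uniqueness of the vacuum, $D_R\Omega$ tends weakly to zero. Consequently $(\Omega,[D_R,\mathcal O]\,\Omega)\to0$ for every polynomial $\mathcal O$ in the smeared fields. The dipole symmetry cannot be spontaneously broken.

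The last step uses the familiar fact that unbroken dipole symmetry makes charged correlators ultralocal, see for instance [23]. Choosing $\mathcal O=\phi(f)\phi^*(f')$ and using (6.3), we get

$$x^\alpha\,\big(\Omega,\phi(x)\phi^*(0)\Omega\big)=0,\qquad\alpha=0,1,2,3. \tag{6.9}$$

The Fourier transform of this two-point function is therefore constant. By the spectrum condition it is supported in the forward cone, so it vanishes. Thus $\phi^*(f)\Omega=0$ for every $f$. A local field that annihilates the vacuum is zero [21].

**Result 4.** *In a four-dimensional Wightman theory with a symmetric current obeying (6.1), the relations (6.3) imply $\phi=0$.*

No assumption was made on the remaining fields or on the strength of the interactions. Neutrality is needed to exclude symmetry breaking. For a free massless scalar $\vartheta$, the current $J^{\mu\nu}=\eta^{\mu\nu}\vartheta$ obeys (6.1) and generates the broken Galileon symmetry, but its own charge shifts it. Our model lies outside the hypotheses because $h_{\mu\nu}$ is dynamical, so that $\phi$ is not a local operator on the physical Hilbert space.

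## 7 Conclusions

The covariant fracton gauge principle is compatible with polynomial locality, interactions and a stable Lorentz invariant vacuum. The action (2.6) has a hidden sector that is local, unitary and renormalizable, and its stability holds for the full non-linear equations. The mechanism is explicit in (4.4): up to gauge and a factor of the condensate, the tensor potential is the symmetrized derivative of a massive vector.

The general results delimit the alternatives. A healthy condensate has at most one particle of non-zero spin, which is a massive vector or a massive tensor. Both cases are reached by adding one term to the quartic model of [8], whose original phases are all excluded. Without a dynamical gauge field, no action yields a Wightman theory of a charged covariant fracton field with a neutral current.

Some questions remain open. Results 1 and 2 concern fields without zeros, so vortex cores and the restoration of the symmetry need a separate treatment. Result 3 does not cover degenerate vacua, where the quadratic action has extra gauge symmetries. Result 4 does not address non-local charged states of a gauged theory. We also do not know whether the tensor phase admits an interacting completion with non-negative energy.

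## A The ultralocal Jacobian

The change of variables is

$$\phi=\Phi^{1/2}e^{i\theta},\qquad h_{\mu\nu}=\Phi^{-4}K_{\mu\nu}+\frac1g\partial_\mu\partial_\nu\theta.$$

Since $\phi$ does not depend on $K$, the Jacobian matrix is block triangular. The scalar block gives $d\,\mathrm{Re}\,\phi\;d\,\mathrm{Im}\,\phi=\frac12\,d\Phi\,d\theta$. The ten tensor components give $\Phi^{-40}$ at each point. The integral over $\theta$ is the volume of the gauge group.

We then insert the field-independent quantity

$$\prod_x\Phi^4\int\mathcal DB\,\exp\left[\frac i2\int d^4x\,(W+g\Phi B)^2\right].$$

By (3.8), the shift $K\to K+2S/g$ makes the integral over $K$ a field-independent Gaussian. Hence

$$\mathcal Z\propto\int\mathcal DB\,\mathcal D\Phi\;\prod_x\Phi^{-36}\,\exp\left[i\int d^4x\,\mathcal L_H\right].$$

The same steps hold with sources for $\Phi$ and $B$. Correlators of $B$ equal those of $-W/(g\Phi)$ up to contact terms.

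The unitary-gauge measure of the Abelian Higgs model contains $\prod_x\Phi$. The two measures therefore differ by $\exp\left[-37\,\delta^4(0)\int d^4x\,\ln\Phi\right]$. In $d$ dimensions only the integer changes, and (3.4)–(3.8) remain valid. Since $\delta^d(0)=0$ in dimensional regularization, the two perturbation series coincide.
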